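# Semi-global controllability of the semilinear wave equation without attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joly and Laurent proved that a subcritical wave equation with an asymptotic sign condition is exactly controllable, in a time that is uniform on bounded sets. We give a simpler proof covering all three of their cases. It uses no attractor, asymptotic compactness, asymptotic smoothing, or unique continuation theorem for partially analytic operators. The only substantial results quoted are linear: observability, one Strichartz estimate, and elliptic unique continuation.

## 1. The theorem and what is new

Let $\Box=\partial_t^2-\Delta$ and let $\omega\subset\Omega$ be open. Consider

$$\Box v+f(x,v)=1_\omega u,\qquad v|_{\partial\Omega}=0, \tag{1}$$

with state $\mathbf v=(v,v_t)\in X=H^1_0(\Omega)\times L^2(\Omega)$ and $f\in C^1(\overline\Omega\times\mathbb R)$. We write $f(v)$ for $f(x,v)$ and $f'$ for $\partial_sf$. The growth condition is

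$$|f(x,s)|\le C(1+|s|)^p,\qquad |f'(x,s)|\le C(1+|s|)^{p-1}. \tag{2}$$

**Case A.** $\Omega\subset\mathbb R^d$ is a smooth bounded domain. For some $x_0$, the set $\Gamma=\{x\in\partial\Omega:(x-x_0)\cdot\nu>0\}$ has an open neighbourhood $O$ with $O\cap\Omega\subset\omega$. If $d\ge2$, (2) holds with $p<d/(d-2)$. Finally, $\liminf_{|s|\to\infty}f(x,s)/s>-\mu_1$ uniformly in $x$, where $\mu_1$ is the first Dirichlet eigenvalue of $-\Delta$.

**Case B.** $\Omega=\mathbb R^3$, $\omega$ is the exterior of a ball, and (2) holds with $p<5$. For some $c,R>0$, we have $sf(x,s)\ge cs^2$ whenever $|x|\ge R$ or $|s|\ge R$.

**Case C.** $\overline\Omega$ is a smooth compact connected Riemannian 3-manifold with boundary, whose geodesics have no contact of infinite order with $\partial\Omega$. The set $\omega$ satisfies the geometric control condition of [BLR]. Condition (2) holds with $p<5$, and $sf(x,s)>0$ for $|s|\ge R$. Finally, $f$ is analytic in $s$: for each $M$ there are $K,\beta$ with $|\partial_s^mf|\le K\beta^mm!$ on $\overline\Omega\times[-M,M]$ for all $m$.

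**Theorem (Joly–Laurent [JL14, Theorem 1]).** *In each case, for every bounded set $\mathcal B\subset X$ there is a time $T$ with the following property. For all $V_0,V_1\in\mathcal B$ there is $u\in L^1(0,T;L^2)$ such that the solution of (1) with $\mathbf v(0)=V_0$ satisfies $\mathbf v(T)=V_1$.*

The hypotheses are written in the sense in which [JL14] uses them. In particular, the lower limit and the analyticity are uniform in $x$. The neighbourhood condition of Case A is abbreviated there as $\Gamma\subset\overline\omega$. That inclusion alone is insufficient even for $f=0$; see the Appendix. The bound on $\partial_xf$ assumed in [JL14] is not needed.

### Previous proofs

Under the sign condition $sf\ge0$, controllability follows from stabilization to zero and local control [Z, DLZ, JL13]. For the general theorem, Joly and Laurent travel inside the compact global attractor of the damped equation, using a "double U-turn" along its complete orbits.

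Their argument takes the attractor and its gradient structure as inputs. In Case C these come from [JL13], which combines a nonlinear regularity estimate of [DLZ], the smoothing theorem of Hale and Raugel [HR], and the Tataru–Robbiano–Zuily–Hörmander uniqueness theorem.

Laurent and Loyola [LL1, LL2] have since proved the required unique continuation in finite time. They use a Galerkin construction and the same uniqueness theorem. To my knowledge, the attractor argument remains the only proof of the controllability theorem. It is also the method used for plates in [Lo].

### What is new

The contribution is the proof, which replaces each of these ingredients.

| Task | Previous proof | This proof |
|---|---|---|
| Connect the equilibria | Connected attractor and double U-turn | Time reversal and connectedness of $H^1_0$ |
| Reach an equilibrium in uniform time | Asymptotic compactness and uniform attraction | Weak compactness and one linear control |
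| Regularity when $v_t=0$ on $\omega$ | Fractional Sobolev bootstrap | One difference quotient |
| Analyticity in time | Hale–Raugel theorem or Galerkin construction | Cauchy's majorants |
| Unique continuation, Case C | Tataru–Robbiano–Zuily–Hörmander | Elliptic unique continuation |
| Unique continuation, Cases A and B | A quoted theorem for waves with rough potentials | Rellich's identity |

Section 3 contains the whole global argument. It uses two propositions that also underlie [JL14], and these are proved in full in Sections 4 and 5. We do not recover the attractor or finite-time unique continuation, which the theorem does not need.

Several ideas have antecedents. That high frequencies of subcritical waves evolve, and can be controlled, linearly goes back to Gérard [Gé] and Dehman–Lebeau [DL]. Observability is used to prove analyticity in [LL1], by a different mechanism. Passing to imaginary time is classical, and [LL2] uses it to obtain spatial analyticity. We also use LaSalle's argument in the weak topology, a classical Gaussian Carleman weight, and the compactness–uniqueness argument of [BLR].

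## 2. Linear tools and the Cauchy problem

Section 6 reduces Case B, by a cutoff, to the following case.

**Case B′.** $\Omega$ is a ball in $\mathbb R^3$, $\omega$ is a collar of its boundary, (2) holds with $p<5$, and $sf(x,s)\ge0$ for $|s|\ge R$.

Until then we work in Cases A, B′ and C. We may increase $p$ so that $p>1$. We put $\|(\phi,\psi)\|_X^2=\|\nabla\phi\|_2^2+\|\psi\|_2^2$. Controls lie in $L^2((0,T)\times\omega)$ and are extended by zero.

Besides textbook analysis, we use three results.

**(L1) Observability.** There are $T_0,C$ such that every finite-energy Dirichlet solution of $\Box z=0$ satisfies
$$\|\mathbf z(0)\|_X\le C\|z_t\|_{L^2((0,T_0)\times\omega)}.$$
For Cases A and B′ see [Li, Chapter VII] and the Appendix. For Case C see [BLR] or [LLTT, Theorem 1.8]. By duality, $\Box z=u$ is exactly controllable in any time $T\ge T_0$. In particular, there is a bounded linear map $\Lambda_T$ such that the control $\Lambda_TV$ steers $V$ to $0$ for this equation.

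**(L2) Strichartz estimate** ([BLP]; [BSS, Theorem 1.1] with Duhamel's formula). On a compact 3-manifold with Dirichlet conditions,
$$\|z\|_{L^5(0,T;L^{10})}\le C_T\big(\|\mathbf z(0)\|_X+\|\Box z\|_{L^1(0,T;L^2)}\big).$$

**(L3) Elliptic unique continuation** [Hö, Theorem 17.2.6]. On a connected smooth Riemannian manifold, a complex-valued $\phi\in H^2_{\rm loc}$ with $|\Delta\phi|\le C|\phi|$ that vanishes on a nonempty open set is zero.

For a compact interval $I$, define
$$W(I)=\{z\in C(I;H^1_0)\cap C^1(I;L^2):\Box z\in L^1(I;L^2)\},$$
with norm $\sup_I\|\mathbf z\|_X+\|\Box z\|_{L^1L^2}$. Solutions are always taken in this class, locally in time. The map sending $z$ to its initial state and $\Box z$ is an isomorphism of $W(I)$ onto $X\times L^1L^2$.

Splitting $z$ into a free wave and a Duhamel term, (L1) gives

$$\|z\|_{W(I)}\le C\|\Box z\|_{L^1(I;L^2)}\qquad\text{if }|I|=T_0\text{ and }z_t=0\text{ on }I\times\omega. \tag{3}$$

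Let $Z(I)=L^r(I;L^{2p})$, with $r=2p$ in Case A and $r=5$ otherwise. If $d=1$, take $Z(I)=L^\infty(I\times\Omega)$ instead. Subcriticality gives two facts.

**(N1)** *The embedding $W(I)\subset Z(I)$ is compact, and its norm is bounded for $|I|\le1$.*

Indeed, $W(I)\subset C(I;L^2)$ is compact by Arzelà–Ascoli. Interpolate with the $L^\infty H^1_0$ bound in Case A, and with (L2) otherwise.

**(N2)** *The map $v\mapsto f(v)$ is $C^1$ from $Z(I)$ to $L^1(I;L^2)$. It and its derivative are bounded on bounded sets. For $|I|\le1$, these bounds carry a factor $|I|^\kappa$ with $\kappa>0$.*

This is clear for $d=1$. Otherwise use

$$\|f(v)\|_2\le C\big\|1+|v|\big\|_{2p}^p,\qquad \|f'(v)h\|_2\le C\big\|1+|v|\big\|_{2p}^{p-1}\|h\|_{2p}, \tag{4}$$

and Hölder's inequality in time, with $\kappa=1-p/r$. The derivative is continuous by dominated convergence.

Put $F(x,s)=\int_0^sf(x,\sigma)\,d\sigma$ and $E(\mathbf v)=\frac12\|\mathbf v\|_X^2+\int_\Omega F(x,v)$. By Sobolev embedding, $E$ is bounded on bounded sets. The sign conditions give $F\ge-\mu s^2/2-C$ for some $\mu<\mu_1$, so

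$$E(V)\ge c\|V\|_X^2-C. \tag{5}$$

**Lemma 1.**

*(i) Let $\gamma=0$ or $\gamma=1_\omega$. For $V\in X$ and $g\in L^1(0,T;L^2)$, the problem $\Box v+\gamma v_t+f(v)=g$, $\mathbf v(0)=V$, has a unique solution in $W([0,T])$. Its norm is bounded in terms of $T$, $\|V\|$ and $\|g\|$, and*

$$E(\mathbf v(t))-E(V)=\int_0^t\!\!\int_\Omega(g-\gamma v_t)v_t. \tag{6}$$

*(ii) Let $\gamma=0$, $V_n\rightharpoonup V$ in $X$, and $g_n\rightharpoonup g$ in $L^2((0,T)\times\Omega)$. Then $f(v_n)\to f(v)$ strongly in $L^1L^2$, and $\mathbf v_n(t)\rightharpoonup\mathbf v(t)$ for every $t$.*

*Proof.* (i) By (N1) and (N2), Duhamel's map is a contraction on a ball of $W(I)$, where $|I|$ depends only on bounds for the data. Identity (6) follows from the linear energy identity and the chain rule, since $f(v)v_t$ is integrable. Together with (5), it bounds $\|\mathbf v(t)\|_X$. Hence a bounded number of local steps covers $[0,T]$.

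(ii) By (i) and (N1), every subsequence has a further subsequence converging in $Z$ to some $z$. Along it, $f(v_n)\to f(z)$ in $L^1L^2$. Passing to the weak limit in Duhamel's formula shows that $z$ solves the limit problem and that $\mathbf v_n(t)\rightharpoonup\mathbf z(t)$. Uniqueness gives $z=v$. ∎

## 3. The global argument

An *equilibrium* is a function $e\in H^2\cap H^1_0$ with $\Delta e=f(e)$, that is, a time-independent solution. Write $\mathbf e=(e,0)$.

**Proposition 2.** *Suppose $\Box v+f(v)=0$ on $\mathbb R\times\Omega$, $\sup_t\|\mathbf v(t)\|_X<\infty$, and $v_t=0$ on $\mathbb R\times\omega$. Then $v$ is an equilibrium.*

**Proposition 3.** *For each equilibrium $e$, all states in some neighbourhood of $\mathbf e$ can be steered to $\mathbf e$ in a common time.*

These are proved in Sections 4 and 5.

Write $V\leadsto V'$ if some control steers (1) from $V$ to $V'$ in some time. This relation is transitive. Reversing time gives

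$$(\phi,\psi)\leadsto(\tilde\phi,\tilde\psi)\quad\Longrightarrow\quad(\tilde\phi,-\tilde\psi)\leadsto(\phi,-\psi), \tag{7}$$

with the same control time. A trajectory can also wait at an equilibrium for any length of time.

The next lemma replaces asymptotic compactness.

**Lemma 4.** *If $V\leadsto\mathbf e$ and $V_n\rightharpoonup V$ weakly, then all $V_n$ with $n$ large can be steered to $\mathbf e$ in a common time.*

*Proof.* Let $u$ steer $V$ to $\mathbf e$ in a time $T\ge T_0$, with trajectory $v$. Start from $V_n$ with the control
$$u_n=u+\Lambda_T(V_n-V),$$
and call the solution $v_n$. Then $v_n-v$ is the sum of two linear waves. The first has data $V_n-V$ and source $\Lambda_T(V_n-V)$, so its state at time $T$ is zero. The second has zero data and source $f(v)-f(v_n)$.

Since $u_n\rightharpoonup u$, Lemma 1(ii) gives
$$\|\mathbf v_n(T)-\mathbf e\|_X\le\|f(v_n)-f(v)\|_{L^1L^2}\longrightarrow0.$$
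Now apply Proposition 3. ∎

### Proof of the Theorem in Cases A, B′ and C

**Step 1: every state can be steered to some equilibrium.** Use the feedback $u=-1_\omega v_t$. By (5) and (6), $\mathbf v$ is bounded for $t\ge0$ and $v_t\in L^2(\mathbb R_+\times\omega)$.

Choose $t_n\to\infty$ such that $\mathbf v(t_n-k)$ converges weakly for every $k\in\mathbb N$. Apply Lemma 1(ii) on each interval $[-k,k]$, with $g_n=-1_\omega v_t(t_n+\cdot)\to0$. We obtain $\mathbf v(t_n+t)\rightharpoonup\mathbf z(t)$ for all $t$, where $z$ satisfies the hypotheses of Proposition 2.

Thus $\mathbf v(t_n)\rightharpoonup\mathbf e$ for some equilibrium $e$. Lemma 4 with $V=\mathbf e$ gives $\mathbf v(t_n)\leadsto\mathbf e$ for large $n$.

**Step 2: all equilibria communicate.** For each equilibrium $e$, put
$$U_e=\{\phi\in H^1_0:(\phi,0)\leadsto\mathbf e\}.$$
This set contains $e$ and is open by Lemma 4. By Step 1, these sets cover $H^1_0$.

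If $\phi\in U_e\cap U_{e'}$, then (7) gives $\mathbf e\leadsto(\phi,0)\leadsto\mathbf e'$, and likewise $\mathbf e'\leadsto\mathbf e$. Hence $U_e=U_{e'}$. The distinct sets $U_e$ therefore partition the connected space $H^1_0$ into nonempty open sets, so each equals $H^1_0$.

Fix an equilibrium $e$. We have shown that $\mathbf e'\leadsto\mathbf e$ for every equilibrium $e'$. By Step 1, $V\leadsto\mathbf e$ for every $V\in X$.

**Step 3: the time is uniform.** We may assume that $\mathcal B$ is a ball centred at $0$. Suppose that for each $n$ some $V_n\in\mathcal B$ cannot be steered to $\mathbf e$ in time at most $n$. A subsequence converges weakly to some $V$. Since $V\leadsto\mathbf e$, this contradicts Lemma 4.

So all of $\mathcal B$ can be steered to $\mathbf e$ in one time $T_1$. By (7), $\mathbf e$ can be steered to every point of $\mathcal B$ in time $T_1$. Take $T=2T_1$. ∎

## 4. Proof of Proposition 2

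### 4.1 One more derivative

Let $z=v(\cdot+h)-v$, and let $I$ be any interval of length $T_0$. By Lemma 1, $\|v\|_{W(I)}$ is bounded independently of $I$. Apply (3), then (N2), then Ehrling's inequality for the compact embedding (N1):
$$\|z\|_{W(I)}\le C\|f(v(\cdot+h))-f(v)\|_{L^1(I;L^2)}\le C\|z\|_{Z(I)}\le\tfrac12\|z\|_{W(I)}+C\|z\|_{L^1(I;L^2)}.$$
The last term is $O(|h|)$ because $v_t\in L^\infty L^2$. Hence $\|z\|_{W(I)}\le C|h|$ uniformly in $I$, and

$$v_t\in L^\infty(\mathbb R;H^1_0),\qquad v_{tt}\in L^\infty(\mathbb R;L^2). \tag{8}$$

In Cases B′ and C, the same estimate bounds $v_t$, as well as $v$, in $Z(I)=L^5(I;L^{2p})$. So $v\in L^\infty(\mathbb R;L^{2p})$ and $\Delta v=v_{tt}+f(v)\in L^\infty(\mathbb R;L^2)$. Since $H^2\subset L^\infty$ in dimension three, $v$ is bounded on $\mathbb R\times\Omega$.

Put $w=v_t$ and $a=f'(v)$. In all cases, using (4) in Case A,

$$\Box w+aw=0,\qquad w|_{\mathbb R\times\omega}=0,\qquad \|a(t)\phi\|_2\le C\|\nabla\phi\|_2\quad(\phi\in H^1_0). \tag{9}$$

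We must show that $w=0$.

### 4.2 Cases A and B′

Take $x_0=0$. In Case B′ this is the centre of the ball. Put $G=e^{\tau|x|^2/2}$, where $\tau>0$.

**Lemma 5.** *If $\phi\in H^2\cap H^1_0$ vanishes on $\omega$, then for every $\lambda\in\mathbb R$,*
$$2\sqrt\tau\,\|\nabla(G\phi)\|_2\le\|G(\Delta+\lambda)\phi\|_2.$$

*Proof.* We may take $\phi$ real. With $q=G\phi$,
$$G(\Delta+\lambda)\phi=Pq-\tau Dq,\qquad P=\Delta+\lambda+\tau^2|x|^2,\quad D=2x\cdot\nabla+d.$$
Integration by parts gives $(q,Dq)=0$ and $(|x|^2q,Dq)=-2\||x|q\|_2^2$. It also gives Rellich's identity
$$(\Delta q,Dq)=-2\|\nabla q\|_2^2+\int_{\partial\Omega}(x\cdot\nu)|\partial_\nu q|^2.$$
The boundary term is nonpositive, since $\partial_\nu q=0$ on $\Gamma$. Therefore
$$\|Pq-\tau Dq\|_2^2\ge-2\tau(Pq,Dq)\ge4\tau\|\nabla q\|_2^2.\qquad∎$$

Take $\rho\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put $y=\rho(t/L)w$. By (8) and (9),
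$$\Box y=-ay+r_L,\qquad \|r_L\|_{L^2(\mathbb R\times\Omega)}=O(L^{-1/2})\quad(L\to\infty).$$
Let $\hat y(\sigma)$ be the Fourier transform in time. For almost every $\sigma$, it lies in $H^1_0$, vanishes on $\omega$, and satisfies $(\Delta+\sigma^2)\hat y(\sigma)\in L^2$. In particular it lies in $H^2$.

Lemma 5, Plancherel's theorem and (9) give, with norms in $L^2(\mathbb R\times\Omega)$,
$$2\sqrt\tau\,\|\nabla(Gy)\|\le\|G\Box y\|\le C\|\nabla(Gy)\|+C_\tau L^{-1/2}.$$
Here $C$ is independent of $\tau$ and $L$. Fix $\tau$ with $2\sqrt\tau>C$ and let $L\to\infty$. Then $\nabla(Gw)=0$, so $w=0$.

### 4.3 Case C

We show that (3) gains one time derivative in an algebra norm. Analyticity then follows as for an ordinary differential equation.

Let $Y$ be the space of functions on $\mathbb R\times\Omega$ with finite norm
$$\|z\|_Y=\|z\|_{L^\infty L^\infty}+\|z_t\|_{L^\infty L^4}+\tfrac12\|z_{tt}\|_{L^\infty L^2}.$$
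Leibniz's rule gives $\|z_1z_2\|_Y\le\|z_1\|_Y\|z_2\|_Y$. By Section 4.1, $v\in Y$. The chain rule and the analyticity of $f$ give, with new constants $K,\beta$,

$$\|(\partial_s^mf)(v)\|_Y\le K\beta^mm!\qquad(m\ge0). \tag{10}$$

**Claim.** *Suppose $z\in L^\infty(\mathbb R;H^1_0)$, $z_t=0$ on $\mathbb R\times\omega$, and $g=\Box z\in Y$. Then $z_t\in Y\cap L^\infty H^1_0$ and $\|z_t\|_Y\le C_0\|g\|_Y$.*

Mollifying in time preserves the hypotheses and does not increase $\|g\|_Y$. So it suffices to prove the bounds for mollified $z$. Applying (3) to $z_{tt}$ gives
$$\|z_{tt}\|_{L^\infty H^1_0}+\|z_{ttt}\|_{L^\infty L^2}\le C\|g\|_Y.$$
Then $\Delta z_t=z_{ttt}-g_t$ gives $\|z_t\|_{L^\infty H^2}\le C\|g\|_Y$. The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ prove the Claim.

Apply the Claim successively to $v,v_t,v_{tt},\dots$. At each stage $\partial_t^k[f(v)]\in Y$, by (10) and the algebra property. So every time derivative of $v$ lies in $Y$, and
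$$\|\partial_t^{k+1}v\|_Y\le C_0\|\partial_t^k[f(v)]\|_Y\qquad(k\ge0).$$

Consider the formal series $\alpha(\xi)=\sum_{k\ge1}\|\partial_t^kv\|_Y\,\xi^k/k!$. By Faà di Bruno's formula and (10), the last inequality yields
$$\alpha'\ll C_0K\sum_{m\ge0}(\beta\alpha)^m,$$
where $\ll$ means coefficientwise inequality.

The coefficient of $\xi^k$ on the right is a polynomial, with nonnegative coefficients, in the first $k$ coefficients of $\alpha$. By induction, $\alpha\ll b$, where $b'=C_0K/(1-\beta b)$ and $b(0)=0$. Explicitly,
$$b(\xi)=\beta^{-1}\Big(1-\sqrt{1-2\beta C_0K\xi}\Big).$$
This series converges near $0$. Thus $t\mapsto v(t)$ is real analytic with values in $L^\infty(\Omega)$, and so are $w=v_t$ and $a=f'(v)$.

Fix $t_0$. For $|\eta|<\delta$, with $\delta$ small, the Taylor series define bounded functions
$$\tilde w(\eta,x)=w(t_0+i\eta,x),\qquad \tilde a(\eta,x)=a(t_0+i\eta,x).$$
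Comparing Taylor coefficients in (9) gives, in distributions,
$$(\partial_\eta^2+\Delta)\tilde w=\tilde a\tilde w\ \text{ on }(-\delta,\delta)\times\Omega,\qquad \tilde w=0\ \text{ on }(-\delta,\delta)\times\omega.$$
Elliptic regularity gives $\tilde w\in H^2_{\rm loc}$, and (L3) gives $\tilde w=0$. Hence $w(t_0)=0$. This proves Proposition 2. ∎

## 5. Proof of Proposition 3

Put $a=f'(e)$. Multiplication by $a$ is bounded from $H^1_0$ to $L^2$. This follows from (4) in Case A, and from $e\in H^2\subset L^\infty$ when $d\le3$. So $\Box h+ah=0$ defines a group $S(t)$ on $X$, with generator $\mathcal A(h,k)=(k,\Delta h-ah)$. Let
$$L_Tu=\int_0^TS(T-t)(0,u(t))\,dt.$$

**The map $L_T$ is onto for large $T$.** By (N1) and (N2), $h\mapsto ah$ is compact from $W$ to $L^1L^2$. Thus $L_T$ is a compact perturbation of the corresponding map for $a=0$, which is onto for $T\ge T_0$. Its range is therefore closed and of finite codimension.

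The ranges increase with $T$, so they equal a fixed space $\mathcal R$ for large $T$. Since $S(t)\operatorname{Ran}L_T\subset\operatorname{Ran}L_{T+t}$, we have $S(t)\mathcal R\subset\mathcal R$ for $t\ge0$.

Suppose $\mathcal R\ne X$. The adjoint semigroup acts on the finite-dimensional complexified annihilator of $\mathcal R$. So this annihilator contains some $\ell\ne0$ with $\ell\circ S(t)=e^{\zeta t}\ell$ for some $\zeta\in\mathbb C$.

Write $\ell(0,k)=\int\phi k$ with $\phi\in L^2$. The relation $\ell\circ\mathcal A=\zeta\ell$ gives
$$\ell(h,0)=\zeta\int\phi h,\qquad \int\phi\,\Delta h=\int(a+\zeta^2)\phi h\qquad(h\in H^2\cap H^1_0).$$
The first identity shows that $\phi\ne0$. The second gives $|\int\phi\Delta h|\le C\|\nabla h\|_2$, so $\phi\in H^1_0$. Then $\Delta\phi=(a+\zeta^2)\phi\in L^2$, so $\phi\in H^2$. Moreover,
$$0=\ell(L_Tu)=\int_0^Te^{\zeta(T-t)}\int_\omega\phi u\qquad\text{for all }u,$$
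so $\phi=0$ on $\omega$.

In Case C, (L3) gives $\phi=0$. In Cases A and B′, so does Lemma 5 with $\lambda=0$ and $\tau$ large. This contradiction proves that $\mathcal R=X$.

**The nonlinear equation.** Fix $T$ with $L_T$ onto. By (N1) and (N2),
$$\Phi(v,u)=\big(\Box v+f(v)-u,\ \mathbf v(0),\ \mathbf v(T)\big)$$
is a $C^1$ map from $W([0,T])\times L^2((0,T)\times\omega)$ to $L^1L^2\times X\times X$.

Its derivative at $v=e$, $u=0$ is onto: solve the linear Cauchy problem with the given source and initial state, then correct the final state using $L_T$. A $C^1$ map between Banach spaces with surjective derivative at a point covers a neighbourhood of the image of that point [Gr]. Hence $(0,V,\mathbf e)$ is in the range of $\Phi$ for all $V$ near $\mathbf e$. ∎

## 6. Case B

After a translation, $\omega=\{|x|>r_0\}$. Let $\Omega'=\{|x|<r_0+1\}$, and take $\chi\in C_c^\infty(\Omega')$ equal to $1$ for $|x|\le r_0$.

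The set $\chi\mathcal B$ is bounded in $H^1_0(\Omega')\times L^2(\Omega')$. By Case B′, there is $T$ such that, for all $V_0,V_1\in\mathcal B$, some trajectory $z$ on $\Omega'$, controlled in $\omega\cap\Omega'$, joins $\chi V_0$ to $\chi V_1$ in time $T$.

On $\mathbb R^3$, choose $y\in W([0,T])$ with $\mathbf y(0)=V_0$ and $\mathbf y(T)=V_1$. For example, glue two free waves with a cutoff in time. Put
$$v=\chi z+(1-\chi^2)y.$$
Then $v$ joins $V_0$ to $V_1$. The commutators of $\Box$ with the cutoffs have order one, so $\Box v\in L^1L^2$. By the Euclidean version of (L2) [GV], $v\in L^5L^{10}$.

The sign condition makes $f(\cdot,0)$ compactly supported, and (2) gives $|f(x,s)|\le|f(x,0)|+C(|s|+|s|^5)$. Hence $u:=\Box v+f(v)$ belongs to $L^1L^2$. It vanishes for $|x|<r_0$, where $v=z$. This is the required control, and the Theorem is proved. ∎

If one allows $\partial\Omega=\emptyset$ in Case C, the same gluing applies, with $\Omega'$ obtained by removing a small closed geodesic ball contained in $\omega$.

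## Appendix. The geometric hypothesis in Case A

**The inclusion $\Gamma\subset\overline\omega$ alone is insufficient.** Take the unit disc, $x_0=0$ and $f=0$. Choose an open set $\omega$ that accumulates at every boundary point, but whose angular measure on the circle of radius $r$ tends to $0$ as $r\to1$.

The normalized whispering-gallery eigenfunctions $\phi_n=c_nJ_n(j_{n,1}r)e^{in\theta}$ have radial modulus and concentrate at $r=1$. So $\|\phi_n\|_{L^2(\omega)}\to0$. A solution starting from $0$ satisfies
$$|(v_t(T),\phi_n)|\le\|\phi_n\|_{L^2(\omega)}\|u\|_{L^1L^2}.$$
By the open mapping theorem, $u\mapsto\mathbf v(T)$ is not onto for any $T$.

When $d=1$, any nonempty open $\omega$ suffices. Then (L1) follows from d'Alembert's formula. Cut $\Omega$ at a point of $\omega$ and use Lemma 5 on each piece, with $x_0$ its outer endpoint. The rest of the proof is unchanged.

**Observability.** Lions proves (L1) when $O\supset\overline\Gamma$. His multiplier argument extends to $O\supset\Gamma$ as follows.

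Extend $\nu$ to a smooth vector field $N$. Take $\chi\in C_c^\infty(O;[0,1])$ equal to $1$ on $\{x\in\partial\Omega:(x-x_0)\cdot\nu\ge\varepsilon\}$. Then $q=(1-\chi)(x-x_0-\varepsilon N)$ satisfies $q\cdot\nu\le0$ on $\partial\Omega$.

Let $\Box z=0$ and $E_0=\|\mathbf z(0)\|_X^2$. The multiplier $2q\cdot\nabla z+(d-1)z$ gives
$$\int_0^T\!\!\int_\Omega\Big[(\operatorname{div}q-d+1)(z_t^2-|\nabla z|^2)+2\sum_{i,j}\partial_iq_j\,\partial_iz\,\partial_jz\Big]\le CE_0.$$
For small $\varepsilon$, the integrand is at least $\frac12(z_t^2+|\nabla z|^2)$ outside $\operatorname{supp}\chi$. To bound $\nabla z$ on $\operatorname{supp}\chi$, use the multiplier $\chi_1z$, where $\chi_1\in C_c^\infty(O;[0,1])$ equals $1$ there. The result is
$$TE_0\le CE_0+C\int_0^T\!\!\int_\omega(z_t^2+z^2),$$
with $C$ independent of $T$.

For large $T$ the first term is absorbed. If (L1) failed for this $T$, compactness of the $z^2$ term would produce a nonzero free wave with $z_t=0$ on $(0,T)\times\omega$. Holmgren's theorem excludes this for large $T$.
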